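\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_\G}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\aff}{aff}

\title{Length functions of groups acting on CAT(0) polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charney and Margolis showed that the length function determines a minimal action of a two-dimensional right-angled Artin group on a CAT(0) rectangle complex. We prove that it determines a geometric action of any group on a geodesically complete CAT(0) rectangle complex of any dimension, even among geometric actions on arbitrary geodesically complete CAT(0) spaces. The theorem extends to a large class of piecewise Euclidean complexes, and we show that it does not extend to all of them.
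\end{abstract}

\maketitle

\section{Introduction}

An isometric action of a group $G$ on a metric space $X$ has a \emph{length function} $l_X(g)=\inf_{x} d(x,gx)$. For minimal semi-simple actions on $\R$-trees, Culler and Morgan \cite{CuMo} showed that the action can be recovered from this function. Their theorem allows the Outer Space of \cite{CuVo} to be viewed, and compactified, as a set of projective length functions on a free group.

With an Outer Space for right-angled Artin groups $\AG$ in view, Charney and Margolis \cite{CM} proved a two-dimensional version. They assume that $\G$ has neither triangles nor isolated vertices, and consider proper semi-simple actions of $\AG$ on 2-dimensional CAT(0) rectangle complexes which are covered by minsets of $\Z^2$-subgroups. Two such actions with the same length function are equivariantly isometric. These actions are \emph{geometric}, meaning proper and cocompact, and the complexes are \emph{geodesically complete}, meaning that every geodesic segment extends to a line.

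Beyrer and Fioravanti \cite{BF} reached arbitrary groups and dimensions by changing the metric. They proved that minimal non-elementary actions on irreducible, geodesically complete rectangle complexes (each admitting some geometric action) are distinguished from one another by their $\ell^1$ length functions. Their actions need not be proper, and their proof rests on the median structure of the $\ell^1$ metric. For the CAT(0) metric less has been known. Flat cone metrics on surfaces are rigid \cite{DLR, BL, Co}, and so are higher rank buildings, where the group alone determines the space up to scale \cite{Le}. For actions with contracting elements, Wan, Xu and Yang \cite{WXY} showed that the length function determines distances in an orbit up to a bounded error.

Here we return to the CAT(0) metric and remove the restrictions of \cite{CM} on the group and on the dimension. No irreducibility is needed, and only one of the two spaces has to be a complex.

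\begin{maintheorem}
Let $G$ act geometrically on geodesically complete CAT(0) spaces $X$ and $Y$, where $X$ is a piecewise Euclidean complex. Assume one of the following:
\begin{enumerate}
\item $X$ is a rectangle complex and $G$ permutes its cells;
\item $G$ is a right-angled Artin group;
\item some element of $G$ is a rank one isometry of $X$;
\item $X$ is 2-dimensional and $G$ permutes its cells;
\end{enumerate}
or, more generally, that the action on $X$ is standard. If $l_X=l_Y$, then $X$ and $Y$ are equivariantly isometric.
\end{maintheorem}

An action is \emph{standard} if, up to finite index, $X$ is a product of a Euclidean space on which $G$ acts by translations, some Euclidean buildings, and some spaces on which $G$ has a rank one element (Definition~\ref{standard}). Case (3) includes all infinite hyperbolic groups. Case (2) shows that length functions separate the points of the full Outer Space of Bregman, Charney and Vogtmann \cite{BCV}, for every $\G$ (Corollary~\ref{outer}). The corresponding $\ell^1$ result of \cite{BF} concerns the untwisted Outer Space of an irreducible $\AG$.

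One would like to drop the word ``standard'' altogether, but the resulting statement is false. Example~\ref{twisted} gives a continuum of inequivalent geometric actions on the product of a tree with $\E^4$, all with the same length function. Thus some condition on the Euclidean factor is necessary. The condition on the other factors is the alternative predicted by rank rigidity. A proof of rank rigidity for geometric actions has recently been announced by Cavallucci, Lytchak and Stadler \cite{CLS}; nothing below depends on it. To remove our condition one needs the form of rank rigidity which produces a rank one element on each factor that is not a building, even if $G$ acts indiscretely there. We do not prove this. Granting it, the Main Theorem holds for every $X$ without a Euclidean factor.

The proof does not reconstruct the cells of $X$. We first show that the two actions are roughly isometric, and then build a $G$-invariant function on $X\times Y$ which plays the role of a distance from $x$ to $y$. It is convex in each variable separately. The main new point, Theorem~\ref{convex}, is that the flatness of the cells forces it to be convex on $X\times Y$. After one further adjustment, its minimum set is the graph of the required isometry. The function comes from the theory of injective hulls \cite{La}. Its use together with circumcenters is close in spirit to the work of Biswas \cite{Bi1, Bi2} on M\"obius maps in negative curvature.

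\section{Piecewise Euclidean complexes}

We refer to \cite{BH} for CAT(0) geometry. All our CAT(0) spaces are proper, and geodesically complete spaces are understood to have more than one point. We will often use the fact that a bounded convex function on a geodesically complete space is constant. A \emph{piecewise Euclidean complex} is a locally finite complex of convex Euclidean polytopes, with its length metric. It is a \emph{rectangle complex} if the cells are orthogonal products of intervals.

\begin{definition}
Let $f$ be a convex 1-Lipschitz function on a CAT(0) space. A non-trivial geodesic segment is \emph{ascending} if $f$ increases along it at unit rate. We call $f$ \emph{steep} if every point is the initial point of an ascending segment.
\end{definition}

By convexity, any forward extension of an ascending segment is ascending. In a geodesically complete space, every real-valued function of the form
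\begin{equation}\label{sup}
f(x)=\sup_{i\in I}\,\bigl(d(x,x_i)+c_i\bigr)
\end{equation}
is steep. Indeed, each term increases by $1$ somewhere on the unit sphere about $x$, and this sphere is compact.

\begin{theorem}\label{convex}
Let $X$ and $Y$ be geodesically complete CAT(0) spaces, with $X$ piecewise Euclidean. Let $r:X\times Y\to\R$ be continuous. If every $r(\cdot,y)$ is steep and every $r(x,\cdot)$ is convex, then $r$ is convex on $X\times Y$.
\end{theorem}

Subdivide $X$ so that it is simplicial. Straight segments in the interior of a maximal simplex are local geodesics, so every simplex is isometrically embedded as a convex subset of $X$. Each ball meets finitely many simplices. Maximal simplices may have different dimensions, and each carries its own Lebesgue measure. We write $\aff\sigma$ for the Euclidean space spanned by $\sigma$.

Let $\tau$ be a codimension one face of a maximal simplex $\sigma$. By geodesic completeness, $\tau$ lies in another maximal simplex $\sigma'$. Suppose a segment in $\sigma$ arrives at an interior point of $\tau$ with velocity $u+a\nu$, where $u$ is parallel to $\tau$, $\nu$ is the outward unit normal, and $a>0$. Since $\sigma$ gives an isolated point of the link of $\tau$, the segment continues geodesically with velocity $u+a\nu'$, for \emph{any} unit normal $\nu'$ to $\tau$ pointing into $\sigma'$.

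The next lemma says that almost every point starts long ascending segments with flat tubes around them.

\begin{lemma}\label{tube}
Let $f:X\to\R$ be steep and let $\sigma$ be a maximal simplex. For almost every $x\in\sigma$ there are arbitrarily long ascending segments $[x,z]$ such that
\begin{equation}\label{barrier}
d(x+h,z)\le |Lv-h|
\end{equation}
for all sufficiently small vectors $h$ parallel to $\sigma$. Here $L$ is the length of $[x,z]$ and $v$ is its initial unit vector.
\end{lemma}

\begin{proof}
Let $E_0$ be the set of points in the interiors of maximal simplices at which $f$ is differentiable. For $x\in E_0\cap\sigma$, the gradient $\nabla f(x)$ is a unit vector and the segment in this direction is ascending. Let $p(x)$ be the point where it reaches $\partial\sigma$. Inductively, put $x$ in $E_{k+1}$ if $p(x)$ is interior to a codimension one face $\tau$ of $\sigma$, and $[x,p(x)]$ extends to a geodesic $[x,x']$ with $x'\in E_k$ in another maximal simplex $\sigma'\supset\tau$.

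We claim that $E_k$ has full measure in every maximal simplex. For $k=0$ this is Rademacher's theorem. Assume it for $k$, and let $n=\dim\sigma$.

First we show that if $A\subset\partial\sigma$ has $(n-1)$-dimensional measure zero, then $p^{-1}(A)$ is null in $\sigma$. Let $p(x_i)=x_i+t_iv_i$ with $v_i=\nabla f(x_i)$, for $i=1,2$. Convexity gives $\langle x_1-x_2,v_1-v_2\rangle\ge0$, so
$$|x_1-x_2|\le|x_1-x_2+t_1(v_1-v_2)|\le|p(x_1)-p(x_2)|+|t_1-t_2|.$$
Hence $p^{-1}(A)$ is a Lipschitz image of a subset of $A\times\R$, and is null. In particular we may ignore faces of codimension at least two.

Now fix $\tau$ and $\sigma'$ as above. Let $A$ be the set of interior points of $\tau$ of the form $p(x)$ with $x\in (E_0\cap\sigma)\setminus E_{k+1}$. It suffices to show that $A$ is null in $\tau$. For each $p\in A$ choose such an $x$ and write $\nabla f(x)=u_p+a_p\nu$. By Fubini's theorem there are vectors $w_j\to0$, normal to $\tau$ and pointing into the interior of $\sigma'$, such that the slices
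$$S_j=(\sigma'\setminus E_k)\cap(w_j+\aff\tau)$$
have $(n-1)$-dimensional measure zero. Let $A_{j,\delta}$ be the set of $p\in A$ for which the point
$$y=p+\frac{|w_j|}{a_p}\,v,\qquad\text{where } v=u_p+a_p\frac{w_j}{|w_j|},$$
lies in $\sigma'$ at distance at least $\delta>0$ from $\partial\sigma'$. Countably many of these sets cover $A$. For $p\in A_{j,\delta}$ the path $[x,p]\cup[p,y]$ is geodesic. Therefore $y\in S_j$, and $[y-\delta v,y+\delta v]$ is ascending. Given two points of $A_{j,\delta}$, with data $(y_1,v_1)$ and $(y_2,v_2)$, we have
\begin{align*}
4\delta&=\bigl(f(y_1+\delta v_1)-f(y_2-\delta v_2)\bigr)+\bigl(f(y_2+\delta v_2)-f(y_1-\delta v_1)\bigr)\\
&\le 2\sqrt{|y_1-y_2|^2+\delta^2|v_1+v_2|^2}.
\end{align*}
This rearranges to $\delta|v_1-v_2|\le|y_1-y_2|$, an estimate familiar from optimal transport \cite{CFM}. Since $a_p=\langle v,w_j\rangle/|w_j|$ is at least $|w_j|/\operatorname{diam}\sigma'$, it follows that $p$ is a Lipschitz function of $y$. So $A_{j,\delta}$ is a Lipschitz image of a subset of $S_j$, and the claim is proved.

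Next we show by induction that each $x\in E_k$ starts an ascending segment which satisfies \eqref{barrier} and meets the interiors of $k+1$ maximal simplices. For $k=0$ take a short segment. For $x\in E_{k+1}$, let $\tau,\sigma',x'$ be as in the definition and let $[x',z]$ be the segment given by induction. As $[x,x']$ is ascending, it arrives at $x'$ in direction $\nabla f(x')$. So the two segments form an ascending geodesic $[x,z]$, which never returns to the convex set $\sigma$.

Let $\iota:\aff\sigma\to\aff\sigma'$ be the isometric embedding which fixes $\tau$ and takes the direction $v=\nabla f(x)$ to $\nabla f(x')$. Put $\bar z=x+Lv$, where $L=d(x,z)$. For small $h$, the straight segment from $x+h$ to $\bar z$ crosses $\tau$ at a point $p_h$, and then passes through a point $q_h$ with $\iota(q_h)$ close to $x'$. Using \eqref{barrier} at $x'$,
$$d(x+h,z)\le|x+h-p_h|+|p_h-\iota(q_h)|+|\iota(q_h)-\iota(\bar z)|=|Lv-h|.$$
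This completes the induction. For $x\in\bigcap_kE_k$ the lengths of these segments tend to infinity, because balls meet finitely many simplices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Every geodesic segment of $X\times Y$ lies in the product of $X$ with a line, so we may take $Y=\R$.

Let $\sigma$ be a maximal simplex and $x$ an interior point. Suppose $[x,z]$ is ascending for $r(\cdot,s)$ and satisfies \eqref{barrier} for $\pm h$. Then $r(x\pm h,s\pm t)\ge r(z,s\pm t)-|Lv\mp h|$. Add these two inequalities, and use the convexity of $r(z,\cdot)$ and the equation $r(z,s)=r(x,s)+L$. The result is
\begin{equation}\label{second}
r(x+h,s+t)+r(x-h,s-t)-2r(x,s)\ge-|h|^2/L.
\end{equation}
Let $\sigma_\delta$ be the set of points of $\sigma$ at distance more than $\delta$ from $\partial\sigma$. At any $x\in\sigma_\delta$ we may take $L=\delta$, and then \eqref{barrier} holds whenever $x+h\in\sigma$. Thus $r+|x|^2/2\delta$ is convex on $\sigma_\delta\times\R$. It follows that the distributional Hessian of $r$ is a measure with positive semi-definite singular part. By Alexandrov's theorem, $r$ has a second order expansion almost everywhere, given by the density of this measure. By Lemma~\ref{tube}, for every $s$ and almost every $x$, inequality \eqref{second} holds for arbitrarily large $L$ once $h$ is small. So the density is positive semi-definite as well. Hence $r$ is convex on $\sigma_\delta\times\R$, and by continuity on $\sigma\times\R$.

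Now let $\gamma$ be a geodesic segment in $X$ and put $F(t,s)=r(\gamma(t),s)$. Then $F$ is convex in each variable, and its domain is divided into finitely many strips $[t_i,t_{i+1}]\times\R$ on which it is convex. Consider a point $(t_i,s)$ between two strips at which $F(t_i,\cdot)$ is differentiable, with derivative $\lambda$. Let $D(a,b)$ be the one-sided derivative of $F$ at this point in direction $(a,b)$. It is subadditive on each of the half-planes $\pm a\ge0$, and $D(0,b)=\lambda b$ for all $b$. This forces $D(a,b)=D(a,0)+\lambda b$, whence
$$D(a,b)+D(-a,-b)=D(a,0)+D(-a,0)\ge0.$$
So $F$ is convex along every segment which passes between strips only at such points. These segments are dense, so $F$ is convex.
\end{proof}

\section{Length functions and standard actions}

Let $G$ act geometrically on a CAT(0) space $X$. For every $g\in G$ the \emph{minset} $\Min(g)$, on which $d(x,gx)=l_X(g)$, is non-empty. If $l_X(g)>0$ it is the union of the axes of $g$. An isometry is \emph{rank one} if it has an axis which bounds no flat half-plane. This is equivalent to the axis being contracting \cite[Theorem 5.4]{BeFu}, and to its being Morse \cite{ChSu}. The property is therefore preserved by equivariant quasi-isometries.

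\begin{definition}\label{standard}
A geometric action of $G$ on a geodesically complete CAT(0) space $X$ is \emph{standard} if $X=\E^k\times X_1\times\dots\times X_m$, with $k,m\ge0$, and some finite index subgroup $G_0$ acts diagonally, so that $G_0$ acts on $\E^k$ by translations and each $X_i$ is one of the following.
\begin{itemize}
\item A \emph{building factor}: a thick irreducible simplicial Euclidean building of dimension at least two.
\item A \emph{rank one factor}: a space, other than a line, on which some element of $G_0$ is rank one.
\end{itemize}
\end{definition}

The actions on the individual factors need not be proper.

\begin{proposition}\label{cases}
In each of the cases (1)--(4) of the Main Theorem, the action on $X$ is standard.
\end{proposition}

\begin{proof}
(1) Giving all edges length one turns $X$ into a CAT(0) cube complex, bi-Lipschitz to $X$. This is a product of irreducible cube complexes, and a finite index subgroup preserves the factors \cite[Proposition 2.6]{CS}. Parallel edges of $X$ have equal lengths, so the product is also metric for the original metric. After passing to finite index again, the group acts by translations on the factors which are lines. On any other factor it acts cocompactly. It preserves no proper convex subcomplex there, since the distance to one would be a bounded convex function. Caprace and Sageev prove that such an action on a locally finite irreducible cube complex has a contracting element \cite[Theorem A and the remark following it]{CS}. This element is rank one for the original metric too.

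(2) Decomposing $\G$ as a join gives $G=\Z^k\times A_1\times\dots\times A_m$, where the graph of each $A_i$ has at least two vertices and is not a join. The displacement function of a central element is bounded and convex, hence constant. By the Flat Torus Theorem \cite[II.7.1]{BH} and \cite[II.6.8]{BH}, $X=\E^k\times X'$, where $G$ acts on $\E^k$ by translations and $G/\Z^k$ acts geometrically on $X'$. This quotient has trivial center. By the Splitting Theorem \cite[II.6.21]{BH}, $X'=X_1\times\dots\times X_m$ with $A_i$ acting geometrically on $X_i$. Each $A_i$ has a rank one element on the universal cover of its Salvetti complex \cite{BC}, and hence on $X_i$.

(3) Either $X$ is a line or it is a single rank one factor.

(4) By Ballmann and Brin \cite{BB}, either $G$ has a rank one element, or $X$ is a thick irreducible Euclidean building, or $X$ is a product of two trees, possibly lines. (If some edge lies in no 2-cell, then it separates $X$, and an element whose axis crosses it is rank one.) If $X=\E^2$ we apply Bieberbach's theorem. For any other product of two trees, a finite index subgroup preserves the factors and has a hyperbolic element on each.
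\end{proof}

For trees, it is enough to assume that there is no invariant subtree. The analogous assumption cannot replace geodesic completeness in the Main Theorem, for either space.

\begin{example}
Let a free group act geometrically on the trivalent tree $T$ with unit edges. The midpoints of the edges cut $T$ into tripods. Replace each tripod by a solid equilateral triangle of side $1$ with the same three tips. The resulting complex $T'$ is CAT(0), and distances between the midpoints are unchanged. Since $l(g)=\lim d(x,g^nx)/n$, the two length functions agree. Every corner of a triangle lies on the unique axis of some element, so $T'$ has no proper closed invariant convex subset.
\end{example}

The next example shows that the condition on the Euclidean factor cannot be omitted. The group is a variant of those of Leary and Minasyan \cite{LM}.

\begin{example}\label{twisted}
Identify $\E^4$ with the quaternions $\Hq$, and let $L$ be the lattice spanned by $1,i,j,k$. Put $q_1=(3+4i)/5$ and $q_2=(3+4j)/5$. These unit quaternions freely generate a free group, by the following classical argument. In $L/5L\cong M_2(\mathbb F_5)$ the four elements $3\pm4i$, $3\pm4j$ have rank one, and the product of two of them vanishes only if they are quaternion conjugates. So if $q$ is the value of a reduced word of length $n\ge1$, then $5^nq\notin5L$, and $q\ne1$.

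Let
$$G=\langle L,t_1,t_2\mid t_1vt_1^{-1}=q_1v,\ t_2vt_2^{-1}=q_2v\ \text{ for } v\in5L\rangle,$$
and let $T$ be its Bass--Serre tree, which is locally finite. For $w\in\Hq$, let $G$ act on $\Hq$ with $L$ acting by translations and
$$t_1(z)=q_1z,\qquad t_2(z)=w+q_2(z-w).$$
Vertex stabilizers of $T$ act on $\Hq$ as lattices, so the diagonal action on $T\times\Hq$ is free and geometric. The quotient is a flat torus with two copies of $(\Hq/5L)\times[0,1]$ attached by locally isometric coverings. It can be subdivided into a finite piecewise Euclidean complex (compare \cite[Section 8]{HP}).

The length function does not depend on $w$. If $g$ is in the normal closure of $L$, then it translates $\Hq$ by a vector independent of $w$. Otherwise it acts by $z\mapsto qz+b$ with $q\ne1$. It then fixes a point of $\Hq$, so its length is $l_T(g)$. On the other hand, the axes of $t_1$ and $t_2$ in $T$ meet, so the distance between $\Min(t_1)$ and $\Min(t_2)$ in $T\times\Hq$ is $|w|$. Hence actions with different values of $|w|$ are not equivariantly isometric. Since $T\times\E^4$ is also a cube complex, this shows as well that $G$ must be assumed to permute the rectangles in case (1).
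\end{example}

\section{Flags and minsets}

In this section and the next, the action of $G$ on $X$ is standard, and no cell structure is needed. Our aim here is to produce many elements whose minsets pass near a basepoint. The methods are adapted from Ballmann \cite{Ba} and from Abels, Margulis and Soifer \cite{AMS}; see \cite{Li, CS} for related results on products.

Replace $G$ by a finite index subgroup of $G_0$ which preserves types in the building factors. Fix $o\in X$ whose coordinate in each building factor is a special vertex. We denote the coordinates of $o$ by $o$ as well.

Let $W$ be one of the $X_i$. If $W$ is a rank one factor, a \emph{flag} is a point of $\partial W$, and all points of $\partial W$ are called \emph{regular}. A line is \emph{regular} if it bounds no flat half-plane, and two flags are \emph{opposite} if a regular line joins them. We use the following facts \cite[Lemmas III.3.1--3.3]{Ba}.
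\begin{itemize}
\item[(R1)] Opposition is an open condition. Opposite flags have neighborhoods in $W\cup\partial W$ such that all geodesics from one to the other meet a fixed ball.
\item[(R2)] If $g_n^{-1}o$ and $g_no$ converge to opposite flags, then $g_n$ is rank one for large $n$, and the endpoints of its axes converge to these flags.
\item[(R3)] An endpoint of an axis of a rank one isometry is opposite to every other flag.
\end{itemize}

If $W$ is a building factor, a \emph{flag} is a chamber of the spherical building $\partial W$, and \emph{regular} and \emph{opposite} have their usual meanings \cite{AB}. Let $Q(p,C)$ be the sector with tip $p$ and chamber at infinity $C$. For a special vertex $p$, this sector determines a chamber of the link of $p$, the \emph{germ} of $C$ at $p$. We use the following standard facts.
\begin{itemize}
\item[(B1)] The germ at $p$ is a locally constant function of $C$, and every chamber of the link occurs. Two flags are opposite if and only if they have opposite germs at some special vertex.
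\item[(B2)] If $z\in Q(p,C)$, then $Q(z,C)$ is a translate of $Q(p,C)$ contained in it.
\item[(B3)] If the germ of $C$ at $p$ contains a direction at angle $\pi$ from $[p,x]$, then $p\in Q(x,C)$.
\end{itemize}

In both cases the flags form a compact space $B(W)$, and a regular point $\xi\in\partial W$ determines a flag $[\xi]$ which depends continuously on $\xi$.

\begin{lemma}\label{contract}
Suppose $g_no\to\xi$ and $g_n^{-1}o\to\eta$ in $W$, with $\xi,\eta$ regular. If the flag $\lambda$ is opposite to $[\eta]$, then $g_n\lambda\to[\xi]$.
\end{lemma}

\begin{proof}
In a rank one factor, the rays from $g_n^{-1}o$ to $\lambda$ pass boundedly close to $o$ by (R1). So the rays from $o$ to $g_n\lambda$ pass boundedly close to $g_no$, and $g_n\lambda\to\xi$. In a building, choose a special vertex $p$ at which $\lambda$ and $[\eta]$ have opposite germs. For large $n$ the direction of $[p,g_n^{-1}p]$ lies in the germ of $[\eta]$. By (B3), $g_np\in Q(p,g_n\lambda)$. So the chambers $g_n\lambda$ contain points converging to $\xi$.
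\end{proof}

\begin{lemma}\label{factor}
Every $G$-orbit in $B(W)$ is dense. The flags opposite to a given flag form a dense open set.
\end{lemma}

\begin{proof}
Openness is contained in (R1) and (B1).

Let $W$ be a rank one factor. We first recall why there is no finite orbit in $\partial W$ (compare \cite{Ru}). Suppose a finite index subgroup $H$ fixes a point of $\partial W\subset\partial X$. Choose a ray $c$ in $X$ to this point and $h_n\in H$ with $d(h_no,c(n))$ bounded. For each $s$ in a finite generating set of $H$, the elements $h_n^{-1}sh_n$ move $o$ a bounded distance in $X$. Along a subsequence they are independent of $n$, so $z=h_nh_{n'}^{-1}$ is central in $H$. Its displacement function on $W$ is bounded and convex, hence constant, and it is positive for $n$ much larger than $n'$. Then $W=\Min(z)$ splits off a line. As $W$ is geodesically complete and is not itself a line, every line in $W$ bounds a flat half-plane, a contradiction.

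Let $a$ be rank one, with endpoints $a^\pm$. Any orbit contains a point other than $a^-$, so by (R3) and Lemma~\ref{contract} its closure contains $a^+$. Given $\xi\in\partial W$, cocompactness provides $g_n$ with $g_no\to\xi$ and $g_n^{-1}o$ converging to some $\eta$. Some translate of $a^+$ differs from $\eta$, so $\xi\in\overline{Ga^+}$ for the same reason. Thus all orbits are dense. Since $\partial W$ is infinite and compact, it has no isolated points. So for any flag $\lambda$ the set $Ga^+\setminus\{\lambda\}$ is dense, and it consists of flags opposite to $\lambda$.

Now let $W$ be a building, and let $\lambda,C$ be flags. Take special vertices $z$ going to infinity along a regular ray from $o$ in $Q(o,C)$. The link of $z$ is a thick spherical building, so it has a chamber opposite both to the germ of $\lambda$ and to the chamber containing the direction of $[z,o]$. A flag $C_z$ with this germ is opposite to $\lambda$. By (B3), $z\in Q(o,C_z)$, so $C_z\to C$. This proves the second statement.

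For the first, fix a regular translation $t$ in the affine Weyl group. For alcoves $c,c'$ of $W$, write $c\to c'$ if their Weyl distance is $t$. The number of alcoves containing a panel depends only on its type, so every alcove has the same number $q$ of successors, and also $q$ predecessors. Word length is additive on positive powers of $t$, so the barycenters along any directed path lie on a regular geodesic.

The closure $H$ of $G$ in $\operatorname{Isom}(W)$ is unimodular, because the image of $G$ is a lattice in the product of $H$ and the corresponding closure for the complementary factor. It has the same finitely many orbits of alcoves as $G$. Let $A$ be a $G$-invariant set of alcoves closed under taking successors. The mass transport principle \cite{BLPS} gives
$$\sum_{c\in G\backslash A}\frac{q}{|H_c|}=\sum_{c\in G\backslash A}\frac{\#\{c'\in A\mid c'\to c\}}{|H_c|},$$
where $|H_c|$ is the Haar measure of the stabilizer. So $A$ is also closed under taking predecessors. Given a directed path from $c$ to $c'$, apply this to the set of alcoves reachable from $Gc'$. We find that the path extends to one from $c$ to $gc$, for some $g\in G$. Its barycenters then lie on a regular axis of $g$.

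Any two opposite flags are the ends of a bi-infinite directed path in the apartment they span. Applying the above to long subpaths, we see that they can be approximated by the flags at the ends of a regular axis. Given $\lambda$ and $C$, do this for $C$ and a flag opposite to both. Lemma~\ref{contract}, applied to the powers of the resulting element, shows that $G\lambda$ comes arbitrarily close to $C$.
\end{proof}

We now pass to the product. The \emph{type} of a unit speed geodesic in $X$ records its velocity in $\E^k$, its speed in each rank one factor, and its velocity in each building factor, viewed as a vector in the model Weyl chamber. Types are $G$-invariant and vary continuously. Asymptotic rays have the same type, so points of $\partial X$ have types. Reversing a geodesic changes its type to the \emph{opposite} type. Since $\partial X$ is the spherical join of the boundaries of the factors, points at Tits angle $\pi$ have opposite types.

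A point $\xi\in\partial X$ is \emph{regular} if its rays have positive speed and a regular endpoint in every $X_i$. It then determines a point $[\xi]$ of $B=\prod_iB(X_i)$. Following Chen and Eberlein (see \cite{Ba}), points $\xi,\eta\in\partial X$ are \emph{dual} if there are $g_n\in G$ with $g_no\to\xi$ and $g_n^{-1}o\to\eta$.

\begin{lemma}\label{dual}
Any two points of $\partial X$ of opposite types are dual.
\end{lemma}

\begin{proof}
We first show that all orbits in $B$ are dense. Let $\Lambda\subset B$ be a minimal non-empty closed invariant set. By Lemma~\ref{factor} it projects onto each $B(X_i)$. If $U\subset\Lambda$ is non-empty and relatively open, then finitely many translates of $U$ cover $\Lambda$. So the projection of $U$ to $B(X_i)$ is somewhere dense, and meets every dense open set. It follows that the points of $\Lambda$ whose $i$th coordinate is opposite to a given flag form a dense open subset of $\Lambda$.

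Let $\xi$ be regular. Choose $g_n$ with $g_no\to\xi$ and $g_n^{-1}o$ converging to some $\zeta$. The type of $\zeta$ is opposite to that of $\xi$, so $\zeta$ is regular. Some $\lambda\in\Lambda$ is opposite to $[\zeta]$ in every coordinate, and $g_n\lambda\to[\xi]$ by Lemma~\ref{contract}. Hence $\Lambda=B$.

Now let $\xi$ be arbitrary. As above, it is dual to some point of the opposite type. The points of that type form a continuous equivariant image of $B$, and the set of points dual to $\xi$ is closed and invariant. So it contains them all.
\end{proof}

A \emph{regular flat} in $X$ is a product of $\E^k$ with a regular line in each rank one factor and an apartment in each building factor. All regular flats have the same dimension $N$.

\begin{proposition}\label{align}
Let $g_n$ be any sequence in $G$. After passing to a subsequence, there are $f\in G$ and regular flats $F_n\subset\Min(fg_n)$ such that
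\begin{enumerate}
\item $F_n$ converges to a regular flat, and
\item some subgroup $A_n\cong\Z^N$ commutes with $fg_n$ and acts on $F_n$ as a lattice of translations.
\end{enumerate}
\end{proposition}

\begin{proof}
For each factor $W$ we will pass to a subsequence and choose flags $\theta,\omega$ with the following property. Suppose $f_jo$ and $f_j^{-1}o$ converge to regular points with flags $\theta$ and $\omega$. Then for each large $j$, the elements $f_jg_n$ have regular axes in $W$ for all large $n$. Moreover, the endpoints of these axes stay in a compact set of opposite pairs if $W$ is a rank one factor, and the axes can be taken through $o$ if $W$ is a building.

Let $W$ be a rank one factor. If $g_no$ is unbounded in $W$, we may assume $g_no\to\alpha$ and $g_n^{-1}o\to\beta$. Choose $\omega$ opposite to $\alpha$ and $\theta$ opposite to $\beta$. By Lemma~\ref{contract}, $f_j\alpha$ is opposite to $\beta$ for large $j$. As $n\to\infty$ we have $f_jg_no\to f_j\alpha$ and $(f_jg_n)^{-1}o\to\beta$, so (R2) applies. If $g_no$ is bounded, we may assume that $g_n$ converges to an isometry $\gamma$ of $W$. Choose $\theta$ and $\omega$ with $\theta$ opposite to $\gamma^{-1}\omega$. As $j$ and $n$ both tend to infinity, $f_jg_no\to\theta$ and $(f_jg_n)^{-1}o\to\gamma^{-1}\omega$. So (R2) applies again.

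Let $W$ be a building and write $g=g_n$. Choose a chamber $\sigma$ of the link of $o$ containing a direction at angle $\pi$ from $[o,g^{-1}o]$, or any chamber if $go=o$. Let $O$ be the set of flags with germ $\sigma$. By (B3), $go\in Q(o,gC)$ for all $C\in O$. The sectors $Q(o,C)$, $C\in O$, share an interior point $z$. By (B2), $gz$ is interior to all the sectors $Q(o,gC)$, so the flags in $gO$ have a common germ at $o$. Let $\sigma'$ be opposite to this germ. The link is finite, so we may assume that $\sigma,\sigma'$ do not depend on $n$. Take $\theta,\omega$ with germs $\sigma,\sigma'$.

For $f=f_j$ with $j$ large, the directions of $[o,fo]$ and $[o,f^{-1}o]$ are interior to $\sigma$ and $\sigma'$. Put $h=fg$ and let $C\in O$. By (B3), $o\in Q(f^{-1}o,gC)$, so $fo$ is an interior point of $Q(o,hC)$. This shows that $hC\in O$. It also shows that $ho$, which lies in $Q(fo,hC)$, is interior to $Q(o,hC)$. As $C\in O$ was arbitrary, $ho$ is interior to $Q(o,h^2C)$ and $h^2o\in Q(ho,h^2C)$. The two steps $[o,ho]$ and $[ho,h^2o]$ have the same type and length, so by (B2) they are given by the same vector in the flat sector $Q(o,h^2C)$. Thus $o$ lies on a regular axis of $h$.

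Having chosen $\theta$ and $\omega$ in every factor, take regular points of $\partial X$ of opposite types with these flags. Lemma~\ref{dual} gives one sequence $f_j$ which works for all factors. Fix $f=f_j$ with $j$ large, and let $n$ be large. The minset of $fg_n$ in a building factor is an apartment through $o$. In a rank one factor it is the product of a regular line with a compact set. Hence $\Min(fg_n)=\E^N\times K$ with $K$ compact. The centralizer of $fg_n$ acts geometrically on this minset \cite{Ru}. It preserves the regular flat $F_n$ lying over the circumcenter of $K$, and Bieberbach's theorem gives (2). By (R1) the flats $F_n$ meet a fixed ball, and a subsequence converges to a regular flat.
\end{proof}

\section{Distances between orbit points}

Let $G$ also act geometrically on a CAT(0) space $Y$, with basepoint $o'$, and assume that $l_X=l_Y=l$. The two results of this section pass from a finite index subgroup to the whole group, so we may keep the conventions of the previous section. When $X$ is a single rank one factor, the following theorem is contained in \cite{WXY}.

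\begin{theorem}\label{rough}
The difference $d(o,go)-d(o',go')$ is bounded on $G$.
\end{theorem}

One of the two bounds comes directly from Proposition~\ref{align}. We have assumed nothing about the structure of $Y$, so for the other we must show that the corresponding flats in $Y$ also pass near the basepoint.

\begin{proof}
Let $g_n$ be any sequence. Pass to a subsequence as in Proposition~\ref{align} and put $h_n=fg_n$. Replacing $g_n$ by $h_n$ changes the difference by a bounded amount. Since $\Min(h_n)$ meets a fixed ball in $X$,
$$d(o,h_no)\le l(h_n)+O(1)\le d(o',h_no')+O(1).$$
As the sequence was arbitrary, the difference is bounded above on $G$.

Define $\Psi:Y\to X$ by $\Psi(y)=go$, where $go'$ is an orbit point closest to $y$. Preimages of bounded sets are bounded. By the previous paragraph and properness, there is a constant $C$ such that, for all $y,y'$ and $g$,
\begin{equation}\label{psi}
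d(\Psi y,\Psi y')\le d(y,y')+C,\qquad d(\Psi(gy),g\Psi(y))\le C.
\end{equation}

Return to the sequence $h_n$. It suffices to show that the minsets of $h_n$ in $Y$ meet a fixed ball, for then $d(o',h_no')\le d(o,h_no)+O(1)$. Choose isometric parametrizations $\phi_n:\R^N\to F_n$ converging to a parametrization $\phi$ of a regular flat $F$. Choose an orthonormal basis $e_1,\dots,e_N$ such that the line $\phi(\R e_1)$ has regular endpoints. The union of the lines parallel to it is then $F\times K$ with $K$ compact.

Fix $n$ for the moment. By the Flat Torus Theorem, the minset of $h_n$ in $Y$ contains a flat $F_n'$ on which $A_n$ acts as a lattice of translations. The length functions agree on $A_n$, so $F_n'$ is equivariantly isometric to $F_n$. Let $\phi_n':\R^N\to F_n'$ be the resulting parametrization, and put $\psi=\Psi\circ\phi_n'$. Then $\psi$ is at finite distance from $\phi_n$. For a unit vector $e$, let $b_e$ be the Busemann function of the ray $\phi_n(te)$, vanishing at $\phi_n(0)$, and set
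$$u_e(p)=b_e(\psi(p))+\langle p,e\rangle.$$
By \eqref{psi}, $u_e$ changes by at most $C$ under any translation in $A_n$, and
$$u_e(p)-u_e(p')\le C+|p'-p|-\langle p'-p,e\rangle.$$
Replace $p'$ by $A_n$-translates which go to infinity within a bounded distance of the ray $\R_+e$. The sum of the last two terms tends to zero, and we obtain
\begin{equation}\label{osc}
|u_e(p)-u_e(p')|\le2C\quad\text{for all } p,p'.
\end{equation}

Let $q=\psi(p)$ and $q_\pm=\psi(p\pm Te)$. Then $d(q_-,q_+)\ge b_e(q_-)-b_e(q_+)\ge2T-2C$ by \eqref{osc}, so
$$d(q_-,q)+d(q,q_+)\le2T+2C\le d(q_-,\phi_n(0))+d(\phi_n(0),q_+)+4C.$$
Letting $T\to\infty$ gives $b_e(q)+b_{-e}(q)\le4C$. Now take the point $p$ with coordinates $\langle p,e_j\rangle=u_{e_j}(0)$. By \eqref{osc}, $|b_{e_j}(q)|\le2C$. We have thus found a point $q_n\in\Psi(F_n')$ at which all the functions $b_{\pm e_j}$ are at most $6C$.

Suppose the points $q_n$ are unbounded. A subsequence of the segments $[\phi_n(0),q_n]$ converges to a ray from $\phi(0)$. By convexity, the Busemann functions $b_{\pm e_j}$ of the limit flat $F$ are non-positive on this ray. But $b_e+b_{-e}$ is non-negative, and vanishes only on the lines parallel to $\phi(\R e)$. So the ray lies in $F\times K$ and all $b_{e_j}$ vanish on it. This confines it to the compact set $\{\phi(0)\}\times K$, which is absurd. Hence the $q_n$ are bounded, and the flats $F_n'$ meet a fixed ball.
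\end{proof}

An action satisfies the \emph{duality condition} if the endpoints of every line are dual.

\begin{corollary}\label{duality}
The actions on $X$ and on $Y$ both satisfy the duality condition.
\end{corollary}

\begin{proof}
For $X$ this is Lemma~\ref{dual}. For $Y$ we use the following estimate. Let $\gamma$ be a ray in a CAT(0) space, with Busemann function $b$ vanishing at $\gamma(0)$. The function $d(p,\gamma(t))^2-t^2$ is convex in $t$ with asymptotic slope $2b(p)$, so
$$d(p,\gamma(t))^2\le d(p,\gamma(0))^2+2t\,b(p)+t^2.$$
In particular, if $d(p,\gamma(0))=t+O(1)$ and $b(p)=-t+O(1)$, then $d(p,\gamma(t))=O(\sqrt t)$.

Let $c$ be a line in $Y$ and put $p_t=\Psi(c(t))$. By Theorem~\ref{rough}, $\Psi$ preserves distances up to a bounded error. Let $\xi,\eta\in\partial X$ be accumulation points of $p_t$ as $t\to+\infty$ and $t\to-\infty$. Then $b_\xi(p_t)=-t+O(1)$ and $b_\eta(p_{-t})=-t+O(1)$. By the estimate, $p_t$ and $p_{-t}$ are within $O(\sqrt t)$ of the time $t$ points of the rays from $o$ to $\xi$ and $\eta$. Since $d(p_t,p_{-t})=2t+O(1)$, the Tits angle between $\xi$ and $\eta$ is $\pi$.

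By Lemma~\ref{dual} there are $g_n$ with $g_no\to\xi$ and $g_n^{-1}o\to\eta$. If $\zeta\in\partial Y$ is an accumulation point of $g_no'$, then $b_\zeta(c(t))=b_\xi(p_t)+O(1)=-t+O(1)$. The estimate, now applied in $Y$, gives $\zeta=c(+\infty)$. Likewise $g_n^{-1}o'\to c(-\infty)$.
\end{proof}

\section{Main theorem}

It remains to remove the bounded error in Theorem~\ref{rough}. The duality condition enters through the following observation.

\begin{lemma}\label{defect}
Let $G$ act on a geodesically complete CAT(0) space $(W,d)$, satisfying the duality condition. If $D\le d$ is an invariant pseudo-metric and $d-D$ is bounded, then $D=d$.
\end{lemma}

\begin{proof}
The function $\delta=d-D\ge0$ is continuous, invariant, and superadditive along geodesics. Extend a segment $[p,q]$ to a line $c$, and choose $g_n$ with $g_nq\to c(+\infty)$ and $g_n^{-1}p\to c(-\infty)$. The initial subsegment of $[p,g_nq]$ of length $d(p,q)$ converges to $[p,q]$. So does the image under $g_n^{-1}$ of the final subsegment of that length. Hence $\sup\delta\ge2\delta(p,q)$ for all $p,q$, and $\delta=0$.
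\end{proof}

By Proposition~\ref{cases}, the following statement contains all cases of the Main Theorem.

\begin{theorem}\label{main}
Let $G$ act geometrically on geodesically complete CAT(0) spaces $X$ and $Y$. Suppose that $X$ is piecewise Euclidean and the action on $X$ is standard. If $l_X=l_Y$, then there is a $G$-equivariant isometry from $X$ onto $Y$.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the set of functions $r:X\times Y\to\R$ which are invariant under the diagonal action, 1-Lipschitz in each variable, and satisfy
\begin{equation}\label{triX}
d(x,x')\le r(x,y)+r(x',y)\quad\text{for all } x,x',y.
\end{equation}
If $C$ is the bound in Theorem~\ref{rough}, then $C+\inf_g\bigl(d(x,go)+d(y,go')\bigr)$ belongs to $\mathcal R$.

We claim that every $r\in\mathcal R$ also satisfies
\begin{equation}\label{triY}
d(y,y')\le r(x,y)+r(x,y')\quad\text{for all } x,y,y'.
\end{equation}
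Consider the invariant pseudo-metric $D(y,y')=\sup_x|r(x,y)-r(x,y')|$, which is at most $d$. By \eqref{triX},
$$D(o',go')\ge r(o,go')-r(o,o')\ge d(o,go)-2r(o,o').$$
So $d-D$ is bounded, by Theorem~\ref{rough} and cocompactness. Corollary~\ref{duality} and Lemma~\ref{defect} give $D=d$. On the other hand, for all $x,x'$,
$$r(x',y)-r(x',y')\le r(x,y)+d(x,x')-r(x',y')\le r(x,y)+r(x,y').$$
This proves \eqref{triY}. By the same argument \eqref{triY} implies \eqref{triX}, so the definition of $\mathcal R$ is symmetric in $X$ and $Y$.

Functions in $\mathcal R$ are non-negative, so by Zorn's lemma $\mathcal R$ has a pointwise minimal element $r$. As in the construction of the injective hull (see \cite{La}), put
$$r^*(x,y)=\sup_{x'}\bigl(d(x,x')-r(x',y)\bigr).$$
This function is invariant and 1-Lipschitz in each variable. It satisfies $r^*\le r$ and $r^*(x,y)+r(x',y)\ge d(x,x')$. Hence $(r+r^*)/2\in\mathcal R$, and minimality gives $r=r^*$. So each $r(\cdot,y)$ has the form \eqref{sup}. By symmetry, so does each $r(x,\cdot)$. Theorem~\ref{convex} now shows that $r$ is convex on $X\times Y$.

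By cocompactness, we can choose $R$ so large that the set $Z=\{r\le R\}$ projects onto both $X$ and $Y$. This set is closed, convex and invariant. By \eqref{triX} and \eqref{triY},
\begin{equation}\label{Z}
|d(x,x')-d(y,y')|\le2R\quad\text{for all }(x,y),(x',y')\in Z.
\end{equation}
In particular its slices $Z_x\subset Y$ and $Z^y\subset X$ are compact and convex. We claim that, for all $x\in X$ and $y\in Y$,
\begin{equation}\label{rho}
\max_{y'\in Z_x}d(y,y')=\max_{x'\in Z^y}d(x,x').
\end{equation}

Let $y'\in Z_x$ and $s=d(y,y')$. Choose a line $c$ in $Y$ with $c(0)=y$ and $c(s)=y'$. Pick $x_n\in Z^{c(-n)}$, and let $b$ be a subsequential limit of the functions $d(\cdot,x_n)-n$. This is a convex 1-Lipschitz function on $X$. Since $Z$ is convex, so is the function
$$\kappa(t)=\min\{b(x')\mid x'\in Z^{c(t)}\}.$$
By \eqref{Z}, $\kappa(t)-t$ is bounded, hence constant. If $x'\in Z^y$ realizes $\kappa(0)$, then
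$$d(x,x')\ge b(x)-b(x')\ge\kappa(s)-\kappa(0)=s.$$
This gives one inequality in \eqref{rho}, and the other follows by symmetry.

Let $\rho(x,y)$ be the common value in \eqref{rho}. It has the form \eqref{sup} in each variable, so a second application of Theorem~\ref{convex} shows that $\rho$ is convex. The function $x\mapsto\min_y\rho(x,y)$ is therefore convex. It is bounded by $2R$, so it is constant, equal to $\inf\rho$. For each $x$ the minimum is attained at exactly one point, the circumcenter of $Z_x$, which lies in $Z_x$. The same holds with $X$ and $Y$ exchanged. Thus the minimum set of $\rho$ is the graph of an equivariant bijection $\Phi:X\to Y$, and this graph is a convex subset of $Z$.

Convexity of the graph means that $\Phi$ takes each line in $X$ to a geodesic in $Y$ traversed at constant speed. By \eqref{Z} the speed is $1$. Any two points of $X$ lie on a line, so $\Phi$ is an isometry.
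\end{proof}

\begin{corollary}\label{outer}
For every finite simplicial graph $\G$, distinct points of the Outer Space $\mathcal O_\G$ of \cite{BCV} have distinct length functions. Their length functions are proportional only if they differ by scaling.
\end{corollary}

\begin{proof}
A point of $\mathcal O_\G$ is a marked locally CAT(0) space, up to isometries respecting the marking, which is isometric to a blow-up of the Salvetti complex with Euclidean parallelotopes as cells. Blow-ups have no free faces, a fact also used in \cite{BF}, so their universal covers are geodesically complete \cite[II.5.10]{BH}. Apply case (2) of the Main Theorem, after rescaling one of the spaces for the second statement.
\end{proof}

\end{document}
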